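\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\let\le\leqslant
\let\ge\geqslant

\title[Lin--Lu--Yau curvature and complete bipartite minors]
{Positive Lin--Lu--Yau curvature and\\ complete bipartite minors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin--Lu--Yau curvature is a counterpart of Ricci curvature for graphs.
As in Riemannian geometry, one would like to know when positive curvature
forces a space to be small.

Esperet and Semaan recently showed that, for $2\le s\le t$, only finitely many
connected graphs of minimum degree at least $s$ with no $K_{s,t}$ minor are
positively curved. We give a short proof of their theorem, which consists in
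estimating a single sum in two ways. The proof also gives an explicit bound on
the degrees, and it removes the density assumption from their version of the
theorem for $1$-shallow minors.
\end{abstract}

\maketitle

\section{Introduction}

By the Bonnet--Myers theorem, a complete Riemannian manifold whose Ricci
curvature is bounded below by a positive constant is compact. Ollivier
\cite{Oll09} carried Ricci curvature over to metric spaces equipped with a
random walk. He compares the distance between two points with the
transportation distance between the walks started at these points, after one
step. Lin, Lu and Yau \cite{LLY11} derived from this a curvature for graphs by
making the walk increasingly lazy, and M\"unch and Wojciechowski \cite{MW19}
rewrote their definition in terms of the graph Laplacian.

\medskip

Complete graphs and hypercubes show that positively curved graphs can be
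arbitrarily large. The situation is different in some sparse classes, once
vertices of very small degree are ruled out. For instance, connected positively
curved outerplanar graphs of minimum degree at least $2$ have at most $10$
vertices \cite{LLW24}. For planar graphs, Lu and Wang proved the following.

\begin{theorem}[\cite{LW20}]\label{thm:planar}
If a connected planar graph has positive Lin--Lu--Yau curvature and no vertex of
degree less than $3$, then its degrees are at most $17$ and it has at most
$17^{544}$ vertices.
\end{theorem}

Esperet and Semaan found a common explanation for the finiteness in these two
results. Their theorem also covers graphs of minimum degree at least $3$ on any
fixed surface.

\begin{theorem}[{\cite[Theorem~1.3]{ES26}}]\label{thm:main}
Let $2\le s\le t$ be integers. Up to isomorphism, only finitely many connected
locally finite graphs have minimum degree at least $s$, positive Lin--Lu--Yau
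curvature, and no $K_{s,t}$ minor.
\end{theorem}

As they point out, the graphs $K_{s-1,n}$ show that the degree condition is best
possible. The purpose of this note is to give a short proof of
Theorem~\ref{thm:main}. (The paper \cite{ES26} also classifies the positively
curved $5$-connected plane triangulations. That result is independent of
Theorem~\ref{thm:main} and is not considered here.)

\medskip

The proof in \cite{ES26} starts from a vertex $x$ of very large degree. It first
discards the neighbours of $x$ of small degree and, using Mader's density
theorem, those having many common neighbours with $x$. It then treats $s=2$ and
$s\ge3$ separately. For $s\ge3$ there are two further cases, according to how
the remaining neighbourhoods overlap, and one of them is settled by applying
Tur\'an's theorem to an auxiliary graph.

We keep the plan of Esperet and Semaan, which is to build the minor from
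disjoint stars centred at neighbours of $x$. We also keep their two tools, an
inequality of Lu and Wang and the counting method of K\H{o}v\'ari, S\'os and
Tur\'an; what we need of each is proved below in a few lines. The new point is
that one quantity replaces all the steps just listed. Take $m$ pairwise
non-adjacent neighbours of $x$, in order of increasing degree, and let each in
turn claim those of its neighbours that are still unclaimed. Let $W$ be the sum,
over these $m$ vertices, of the fraction of the neighbourhood claimed. A weighted
count shows that $W$ is large when $m$ is large, while curvature shows that
$W\le s+2$.

The only result we use without proof is Ramsey's theorem. In particular no
density bound is needed, and this leads to a stronger statement for shallow
minors (Theorem~\ref{thm:shallow}).

\subsection*{Recent related work}
Bai, Liu and Song \cite{BLS26} independently proved the case $s=2$ of
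Theorem~\ref{thm:main}, with sharp degree bounds. Song \cite{Son26} gave
polynomial bounds for $K_r$-minor-free graphs of minimum degree at least $r-1$.
Lu \cite{Lu26} improved these bounds and treated excluded subdivisions of $K_r$;
he also uses Ramsey's theorem, on an auxiliary graph, when no density bound is
available. For $K_{s,t}$-minor-free graphs these results on cliques require
minimum degree at least $s+t-1$, so they do not imply Theorem~\ref{thm:main}.
Bai, Liu and Peng \cite{BLP26} determined which lower bounds on the curvature
force bounded degree on a fixed surface, by contracting randomly chosen stars.
The proofs in \cite{Son26,Lu26,BLP26} begin by setting apart the vertices that
are adjacent to many neighbours of $x$, a step that we do not need. In the
classes they treat, these four papers give much better bounds than ours.

\subsection*{Organization of the paper}
Sections~\ref{sec:graphs} and~\ref{sec:LLY} contain the definitions. The two
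lemmas that bound $W$ are in Section~\ref{sec:lemmas}, and they are combined in
Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}.

\section{Graph-theoretic preliminaries}\label{sec:graphs}

\subsection{Notation}
Graphs are simple and locally finite, and may be infinite. We write $N(v)$ for
the set of neighbours of a vertex $v$, $d(v)$ for its degree, and $d_G$ for the
distance in $G$. For $B\subseteq V(G)$, the \emph{boundary} $\partial B$ is the
set of vertices outside $B$ that have a neighbour in $B$. A \emph{star} is a set
consisting of a vertex and some (possibly none) of its neighbours.

\subsection{Minors and independent sets}
A finite graph $H$ is a \emph{minor} of $G$ if its vertices can be represented
by pairwise disjoint non-empty connected subsets of $V(G)$, the \emph{branch
sets}, so that the sets representing adjacent vertices are joined by an edge of
$G$. If the branch sets can be taken to be stars, $H$ is a \emph{$1$-shallow
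minor} of $G$.

\begin{theorem}[Ramsey \cite{Ram30}]\label{thm:ramsey}
For all positive integers $k,m$ there is an integer $R(k,m)$ such that every
graph with at least $R(k,m)$ vertices has $k$ pairwise adjacent vertices or $m$
pairwise non-adjacent vertices.
\end{theorem}

\section{Lin--Lu--Yau curvature}\label{sec:LLY}

Let $G$ be a connected graph with at least two vertices. For $x\in V(G)$ and
$p\in[0,1)$, let $\mu_x^p$ be the probability measure with mass $p$ at $x$ and
mass $(1-p)/d(x)$ at each neighbour of $x$. The transportation distance
$W_1(\mu,\nu)$ is the minimum of $\sum_{a,b}\pi(a,b)\,d_G(a,b)$ over all
probability measures $\pi$ on $V(G)\times V(G)$ with marginals $\mu$ and $\nu$.
The \emph{Lin--Lu--Yau curvature} \cite{LLY11}, or \emph{LLY curvature}, of an
edge $xy$ is
\[
\kappa(x,y)=\kappa(y,x):=\lim_{p\to1^-}\frac{1-W_1(\mu_x^p,\mu_y^p)}{1-p}.
\]
The graph has \emph{positive} (\emph{non-negative}) LLY curvature if all its
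edges do.

The \emph{Laplacian} of a function $f\colon V(G)\to\mathbb R$ is given by
\[
Lf(x):=\frac1{d(x)}\sum_{v\in N(x)}\bigl(f(v)-f(x)\bigr).
\]
We use the definition of curvature only through the next lemma, which is a
special case of the easy half of the formula of M\"unch and Wojciechowski
\cite{MW19}.

\begin{lemma}\label{lem:laplacian}
Let $f(v)$ be the distance from $v$ to a fixed non-empty set of vertices. If $xy$
is an edge with $f(y)=f(x)+1$, then $\kappa(x,y)\le Lf(x)-Lf(y)$.
\end{lemma}

\begin{proof}
We have $d_G(a,b)\ge f(b)-f(a)$ for all $a,b$, and the mean of $f$ under
$\mu_v^p$ is $f(v)+(1-p)Lf(v)$. Hence
$W_1(\mu_x^p,\mu_y^p)\ge 1+(1-p)\bigl(Lf(y)-Lf(x)\bigr)$ for every $p$.
\end{proof}

\section{Two preliminary results}\label{sec:lemmas}

The first lemma is geometric. For a star $B$ centred at $u$ and avoiding $x$, it
is the inequality of Lu and Wang \cite[Lemma~1]{LW20}, essentially in the form
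recorded by Song \cite{Son26}. We arrange the terms so that they can be summed
over disjoint sets $B$.

\begin{lemma}\label{lem:curvature}
Let $xu$ be an edge of a connected graph with $\kappa(x,u)\ge0$, and let $B$ be a
set of vertices containing $u$. Then
\[
\frac{|N(u)\cap B|}{d(u)}\le\frac{2\,|N(x)\cap B|+|N(x)\cap\partial B|}{d(x)}.
\]
\end{lemma}

\begin{proof}
If $x\in B$, then $N(x)\subseteq B\cup\partial B$, so the right-hand side is at
least $1$ and we are done. Otherwise let $f$ be the distance to $B$, so that
$f(u)=0$ and $f(x)=1$. The left-hand side equals $1-Lf(u)$. The right-hand side
is the average of $2-f(v)$ over $v\in N(x)$, which equals $1-Lf(x)$. Finally,
$Lf(x)\le Lf(u)$ by Lemma~\ref{lem:laplacian}.
\end{proof}

The second lemma is the double counting of K\H{o}v\'ari, S\'os and Tur\'an
\cite{KST54}, with weights. The weights allow vertices of very different degrees
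to be counted together.

\begin{lemma}\label{lem:weights}
Let $u_1,\dots,u_m$ be distinct vertices of a graph with no $K_{s,t}$ subgraph,
with $s\le d(u_1)\le\dots\le d(u_m)$. Set
\[
S_i:=N(u_i)\setminus\bigcup_{j<i}N(u_j)
\qquad\text{and}\qquad
W:=\sum_{i=1}^m\frac{|S_i|}{d(u_i)}.
\]
Then $m\le(t-1)(sW)^s$.
\end{lemma}

\begin{proof}
The sets $S_i$ are pairwise disjoint. Give weight $1/d(u_i)$ to each vertex of
$S_i$, and weight $0$ to all other vertices, so that the total weight is $W$.
Define the weight of an $s$-element set as the product of the weights of its
elements. The total weight of all $s$-element sets is then at most $W^s$.

Each neighbour of $u_i$ lies in $S_j$ for some $j\le i$, and so has weight at
least $1/d(u_i)$. As $d(u_i)\ge s$, the $s$-element subsets of $N(u_i)$ have total
weight at least
\[
\binom{d(u_i)}{s}\frac1{d(u_i)^s}\ge\frac1{s^s}.
\]
An $s$-element set is contained in $N(u_i)$ for at most $t-1$ indices $i$, since
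there is no $K_{s,t}$ subgraph. Summing over $i$ gives $m/s^s\le(t-1)W^s$.
\end{proof}

\section{Positively curved graphs with no $K_{s,t}$ minor}\label{sec:proof}

Fix integers $2\le s\le t$, and set
\[
m:=t\,\bigl(s(s+2)\bigr)^s
\qquad\text{and}\qquad
D:=\max\bigl\{R(s+t,m),\ t\,m^{s+1}\bigr\}.
\]

\begin{theorem}\label{thm:degree}
Let $G$ be a connected graph with minimum degree at least $s$, non-negative LLY
curvature, and no $K_{s,t}$ minor. Then every vertex of $G$ has degree less
than~$D$.
\end{theorem}

The passage from bounded degree to bounded order is a known Bonnet--Myers
argument \cite{LLY11,LW20,MW19}. We include it because it takes only a few lines.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:degree}]
Let $G$ be as in Theorem~\ref{thm:main}. Fix a vertex $v_0$ and let $f$ be the
distance to $v_0$. Along a shortest path $v_0v_1\dots v_\ell$,
Lemma~\ref{lem:laplacian} and positive curvature give
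\[
Lf(v_0)>Lf(v_1)>\dots>Lf(v_\ell).
\]
By Theorem~\ref{thm:degree}, each of these numbers is of the form $a/b$ for
integers with $|a|\le D$ and $1\le b\le D$. There are at most $3D^2$ such
fractions, so $\ell<3D^2$. At most $D^\ell$ vertices are at distance $\ell$ from
$v_0$, and therefore $G$ has fewer than $D^{3D^2}$ vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

Suppose that some vertex $x$ has degree $d(x)\ge D$. As $G$ has no $K_{s,t}$
subgraph, it has no clique on $s+t$ vertices. By Theorem~\ref{thm:ramsey}, $x$
has $m$ pairwise non-adjacent neighbours $u_1,\dots,u_m$, which we list in order
of non-decreasing degree. Define $S_i$ and $W$ as in Lemma~\ref{lem:weights}.
That lemma gives $m<t(sW)^s$, so by the choice of $m$,
\begin{equation}\label{eq:lower}
W>s+2.
\end{equation}

Let $B_i:=\{u_i\}\cup S_i$. The sets $S_i$ are pairwise disjoint, and they contain
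no $u_j$ because $u_1,\dots,u_m$ are pairwise non-adjacent. Thus
$B_1,\dots,B_m$ are pairwise disjoint stars. Apply Lemma~\ref{lem:curvature} to
the edge $xu_i$ and the set $B_i$, noting that $N(u_i)\cap B_i=S_i$, and sum over
$i$:
\begin{equation}\label{eq:sum}
W\cdot d(x)\le 2\sum_{i=1}^m|N(x)\cap B_i|+\sum_{i=1}^m|N(x)\cap\partial B_i|.
\end{equation}

The first sum is at most $d(x)$, since the stars are disjoint. For the second,
observe that any $s$ of the boundaries $\partial B_i$ have fewer than $t$
vertices in common. Otherwise the $s$ stars and $t$ of these common vertices,
which by the definition of the boundary lie outside the $s$ stars, would be the
branch sets of a $K_{s,t}$ minor. Hence at most $t\,m^s$ vertices lie in $s$ or
more of the boundaries. Each of them contributes at most $m$ to the second sum,
and every other neighbour of $x$ contributes at most $s-1$. So \eqref{eq:sum}
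yields
\[
W\cdot d(x)\le 2\,d(x)+(s-1)\,d(x)+t\,m^{s+1}\le(s+2)\,d(x),
\]
which contradicts \eqref{eq:lower}. \qed

\subsection{Shallow minors and an explicit bound}

The proof of Theorem~\ref{thm:main} is now complete, and we end with a
by-product. Esperet and Semaan \cite[Theorem~5.6]{ES26} showed that it is enough
to exclude $K_{s,t}$ as a $1$-shallow minor, provided that the maximum average
degree is bounded. This proviso can be dropped.

\begin{theorem}\label{thm:shallow}
Let $2\le s\le t$ be integers. Up to isomorphism, only finitely many connected
locally finite graphs have minimum degree at least $s$ and positive LLY
curvature, and do not have $K_{s,t}$ as a $1$-shallow minor. Their degrees are
less than $t^{s+2}(s^2+2s)^{s(s+1)}$.
\end{theorem}

\begin{proof}
The argument above only uses that $G$ has no $K_{s,t}$ subgraph, and no $K_{s,t}$
minor whose branch sets are $s$ stars and $t$ single vertices. Both are
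$1$-shallow minors, so the first assertion follows.

The stated bound equals $t\,m^{s+1}$. To obtain it, it suffices to replace
Theorem~\ref{thm:ramsey} in Section~\ref{sec:degree} by the following standard
fact: in a graph with no $K_{s,t}$ subgraph, every set $A$ of $t\,m^{s+1}$
vertices contains $m$ pairwise non-adjacent vertices. Suppose that $A$ does not,
and let $A'\subseteq A$ with $|A'|\ge m^2$. A maximal independent subset of $A'$
has at most $m-1$ vertices and dominates $A'$. So one of its vertices has at
least $|A'|/(m-1)-1\ge|A'|/m$ neighbours in $A'$. Starting from $A'=A$, select such
a vertex and replace $A'$ by the set of these neighbours, $s$ times in a row. The
$s$ selected vertices are distinct and have at least $tm$ common neighbours, a
contradiction.
\end{proof}

Hypercubes are given in \cite{ES26} as the reason for the density assumption, but
they do not conflict with Theorem~\ref{thm:shallow}. Indeed, let $n\ge s+t$ and let
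$e_1,\dots,e_n$ be the unit vectors of $\{0,1\}^n$. The stars
$\{e_i\}\cup\{e_i+e_j: s<j\le s+t\}$ for $i\le s$, together with the vertices
$e_{s+1},\dots,e_{s+t}$, exhibit $K_{s,t}$ as a $1$-shallow minor.

\subsection*{AI disclosure}
This note, including its proofs, was produced by an AI model. The proofs do not
rely on any computer calculation.

\begin{thebibliography}{LLW24}

\bibitem[BLP26]{BLP26}
S.~Bai, S.~Liu, and X.~Peng.
A sharp curvature threshold for degree bounds in graphs of bounded Euler genus.
arXiv:2612.08459, 2026.

\bibitem[BLS26]{BLS26}
S.~Bai, X.~Liu, and Z.-X.~Song.
Positively Lin--Lu--Yau curved graphs with no $K_{2,t}$ minor.
arXiv:2610.05519, 2026.

\bibitem[ES26]{ES26}
L.~Esperet and J.~Semaan.
Positive Lin--Lu--Yau curvature, planar graphs, and forbidden minors.
arXiv:2610.10307, 2026.

\bibitem[KST54]{KST54}
T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
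\emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem[LLW24]{LLW24}
X.~Liu, L.~Lu, and Z.~Wang.
On the size of outerplanar graphs with positive Lin--Lu--Yau Ricci curvature.
arXiv:2409.13666, 2024.

\bibitem[LLY11]{LLY11}
Y.~Lin, L.~Lu, and S.-T.~Yau.
Ricci curvature of graphs.
\emph{Tohoku Math. J.}, 63:605--627, 2011.

\bibitem[Lu26]{Lu26}
L.~Lu.
Topological clique exclusion in positively curved graphs.
arXiv:2611.33694, 2026.

\bibitem[LW20]{LW20}
L.~Lu and Z.~Wang.
On the size of planar graphs with positive Lin--Lu--Yau Ricci curvature.
arXiv:2010.03716, 2020.

\bibitem[MW19]{MW19}
F.~M\"unch and R.~K.~Wojciechowski.
Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian
comparison, non-explosion and diameter bounds.
\emph{Adv. Math.}, 356:106759, 2019.

\bibitem[Oll09]{Oll09}
Y.~Ollivier.
Ricci curvature of Markov chains on metric spaces.
\emph{J. Funct. Anal.}, 256:810--864, 2009.

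\bibitem[Ram30]{Ram30}
F.~P.~Ramsey.
On a problem of formal logic.
\emph{Proc. London Math. Soc. (2)}, 30:264--286, 1930.

\bibitem[Son26]{Son26}
Z.-X.~Song.
On the maximum degree and order of $K_t$-minor-free graphs with positive
Lin--Lu--Yau curvature.
arXiv:2610.08706, 2026.

\end{thebibliography}

\end{document}
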